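\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ST}{\mathrm{S\!-\!T}}

\title[Fuglede's Conjecture on Cyclic Groups of Order $p^aq^br$]
{Fuglede's Conjecture on Cyclic Groups of Order $p^aq^br$:\\
The Case of an Arbitrary Odd Prime $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fuglede's conjecture for the cyclic groups of order $p^aq^br$,
where $p,q,r$ are distinct primes and $r$ is odd. There is no condition
on the exponents or on the relative sizes of the primes. For $a,b\ge2$,
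the spectral-to-tile direction was previously available only in the case
$a=b=2$, $r>p^2q^2$. The main new tool is an independence theorem:
characters of $\Z_{p^aq^b}$ which are orthogonal on a multiset remain
linearly independent on its support in every characteristic other than
$p$ and $q$. Applied in characteristic $r$, it replaces the size
condition in Somlai's inductive step. The factor $r$ may also be replaced
by an odd square-free number, coprime to $pq$, with at most one prime
factor below $p^aq^b$.
\end{abstract}
\maketitle

\section{Introduction}

A bounded set $\Omega\subseteq\mathbb R^d$ of positive measure is called
\emph{spectral} if $L^2(\Omega)$ has an orthogonal basis consisting of
exponential functions. In 1974 Fuglede \cite{Fuglede} conjectured that
the spectral sets are exactly the sets which tile $\mathbb R^d$ by
translations. Tao \cite{Tao} gave the first counterexample, in dimension
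five. Both implications were later disproved in dimension three
\cite{KM,FMM}, and recently in the plane by Zhang \cite{ZhangPlane}.

On the real line the question is an arithmetic one. By the reductions of
Dutkay and Lai \cite{DL} and the rationality theorem of Fu and Song
\cite{FuSong}, each implication on $\mathbb R$ is equivalent to the same
implication in all finite cyclic groups. This leads to the problem of
finding the orders $N$ for which the conjecture is true in $\Z_N$.

Put $\zeta_N=e^{2\pi i/N}$. Two subsets $A,\Lambda\subseteq\Z_N$ of the
same cardinality $m>0$ form a \emph{spectral pair} if the matrix
\[
    H=\bigl(\zeta_N^{x\lambda}\bigr)_{x\in A,\ \lambda\in\Lambda}
    \qquad\text{satisfies}\qquad H^*H=HH^*=mI.
\]
Then $A$ is spectral and $\Lambda$ is a spectrum of $A$. We write
$A\oplus B=\Z_N$ if addition maps $A\times B$ bijectively onto $\Z_N$;
in this case $A$ is a \emph{tile} and $B$ is a \emph{tiling complement}
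of $A$. The statement that all spectral subsets of a group $G$ are tiles
is abbreviated as $\ST(G)$.

We recall the known cases. Different letters denote different primes.
\L aba \cite{Laba} settled the prime powers. Orders $p^aq^b$ with
restricted exponents were treated in \cite{MK,KMSV20,Malikiosis}, and the
restrictions were recently removed by Song and Wang \cite{SongWang} and,
independently, by Fan and Kiss \cite{FanKiss}. For square-free orders,
the conjecture was proved for three primes by Shi \cite{Shi}, for four
primes by Kiss, Malikiosis, Somlai and Vizer \cite{KMSV22}, for rapidly
growing primes by Somlai \cite{Somlai}, and in general by Tan and Zhang
\cite{TanZhang}. Less is known outside these two families. Somlai
\cite{SomlaiP2QR} treated $p^2qr$, and Zhang \cite{ZhangRing} treated
$p^aqr$. For orders with two repeated primes and a third prime factor,
the only result we know of is that of Fallon, Kiss, Mayeli and Somlai
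\cite{FKMS}, who obtained $\ST(\Z_{p^2q^2r})$ for $r>p^2q^2$.

The tile-to-spectral direction is better understood. By \cite{Laba} it
follows from the conditions of Coven and Meyerowitz \cite{CM}, and a
proof that every tile satisfies them has recently been given
\cite{Prajapati}. For the orders considered here, a classical dilation
argument is enough.

Our starting point is the stability question of Somlai \cite{Somlai}:
does
\[
    \ST(\Z_n)\quad\text{imply}\quad\ST(\Z_n\times\Z_r)
\]
for a prime $r>n$? He proved that it does for square-free $n$. In the
main case, where $r$ divides $|A|$, he uses the inequality $r>n$ and the
pigeonhole principle to find a common spectrum for the \emph{levels}
\[
    A_i=\{x\in\Z_n:(x,i)\in A\},\qquad i\in\Z_r.
\]
We show that no inequality is needed when $n$ has at most two prime
factors and $r$ is odd.

\begin{thm}\label{thm:main}
Let $n=p^aq^b$ with $a,b\ge0$, and let $r$ be an odd prime not dividing
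$n$.
\begin{enumerate}
\item If $(A,\Lambda)$ is a spectral pair in $\Z_n\times\Z_r$ and $r$
divides $|A|$, then $(A_i,\Lambda_j)$ is a spectral pair in $\Z_n$ for
all $i,j\in\Z_r$.
\item Fuglede's conjecture holds in $\Z_{p^aq^br}$.
\end{enumerate}
\end{thm}

One of $p$ and $q$ may be $2$. The smallest order not covered by the
earlier results listed above is $180=2^2\cdot3^2\cdot5$. Any number of
large primes can be added, with no growth condition among them.

\begin{thm}\label{thm:general}
Let $n=p^aq^b$ with $a,b\ge0$, and let $R$ be odd, square-free and
coprime to $n$. Assume that at most one prime factor of $R$ is smaller
than $n$. Then Fuglede's conjecture holds in $\Z_{nR}$.
\end{thm}

In particular, the conjecture holds in $\Z_N$ for all $N<420$. Indeed,
such an $N$ with four prime factors is square-free, so we may take
$n=2$, and such an $N$ with three prime factors has an odd prime factor
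of exponent one, because $2\cdot3^2\cdot5^2>420$.

The two-prime theorem of \cite{SongWang,FanKiss} is the base of our
induction, and we do not reprove it. Part (1) of
Theorem~\ref{thm:main} does not depend on it. We also do not settle all
orders with three prime factors: our method leaves out $2p^aq^b$ with
$a,b\ge2$, and the orders in which all three primes are repeated.

The idea of the proof is as follows. If the levels fail to be spectral,
then there is a nonzero function supported on one level of $A$ whose
expansion involves only one level of $\Lambda$. When $r$ divides $|A|$,
reducing this function modulo a prime above $r$ produces a linear
dependence among characters which are orthogonal over $\C$. We prove
that this cannot happen in $\Z_{p^aq^b}$.

Section~\ref{sec:cyclotomic} recalls the facts on cyclotomic
divisibility that we need and proves this independence theorem.
Section~\ref{sec:induction} contains the inductive step and the proofs
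of the two theorems above. Section~\ref{sec:extension} explains where
the method stops.

\section{Cyclotomic divisibility and the cube rule}
\label{sec:cyclotomic}

A \emph{multiset} in $\Z_n$ is a function $\nu:\Z_n\to\Z_{\ge0}$. Its
mask polynomial and its Fourier transform are
\[
    m_\nu(X)=\sum_{t=0}^{n-1}\nu(t)X^t,
    \qquad
    \widehat\nu(\delta)=m_\nu(\zeta_n^{\delta})\quad(\delta\in\Z_n).
\]
Sets are identified with their characteristic functions. If $\delta$ has
order $d$ in $\Z_n$, then $\widehat\nu(\delta)=0$ if and only if the
cyclotomic polynomial $\Phi_d$ divides $m_\nu$. We say that
$E\subseteq\Z_n$ is \emph{orthogonal on $\nu$} if
$\widehat\nu(e-e')=0$ for all distinct $e,e'\in E$.

\subsection{Fibers and the cube rule}

Let $\ell$ be a prime divisor of $n$. A multiset $\nu$ is
\emph{$\ell$-fibered} if it is invariant under translation by $n/\ell$.
In this case
$\widehat\nu(\delta)=\zeta_\ell^{\delta}\,\widehat\nu(\delta)$, and so
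\begin{equation}\label{eq:fibered}
    \widehat\nu(\delta)=0\qquad\text{whenever }\ell\nmid\delta .
\end{equation}
For two primes the cube rule has the following nonnegative form, due to
de Bruijn \cite{deBruijn}; see also \cite{LamLeung}.

\begin{prp}[Cube rule for two primes]\label{prop:cube}
Let $n=p^aq^b$ with $b\ge1$, and let $\nu$ be a multiset in $\Z_n$ with
$\Phi_n\mid m_\nu$. If $a=0$, then $\nu$ is $q$-fibered. If $a\ge1$,
then $\nu=\nu_p+\nu_q$, where $\nu_p$ is a $p$-fibered multiset and
$\nu_q$ is a $q$-fibered multiset.
\end{prp}

\begin{proof}
For $a=0$ this follows from $\Phi_n(X)=\sum_{k=0}^{q-1}X^{kn/q}$. Let
$a\ge1$. The de Bruijn--R\'edei--Schoenberg theorem \cite{deBruijn} says
that $\Phi_n$ lies in the ideal of $\Z[X]$ generated by
$\Phi_p(X^{n/p})$ and $\Phi_q(X^{n/q})$. Hence $\nu=\nu_p+\nu_q$ with
integer-valued functions of periods $n/p$ and $n/q$. View a coset of the
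subgroup of order $pq$ as a grid $\Z_p\times\Z_q$. On it, $\nu_p$
depends only on the second coordinate and $\nu_q$ only on the first. On
each such grid, move a constant from one function to the other so that
the minimum of $\nu_p$ becomes zero. Every value of $\nu_q$ is then a
value of $\nu$, so both functions are nonnegative.
\end{proof}

\subsection{The cube rule on cosets}

In this subsection $n$ is arbitrary and $r$ is a prime not dividing $n$.
We identify $\Z_{nr}$ with $\Z_n\times\Z_r$, and we let $(e,j)$ stand
for the character $(x,i)\mapsto\zeta_n^{xe}\zeta_r^{ij}$. For a spectral
pair $(A,\Lambda)$ in this group, put
\[
    K_{ij}=\bigl(\zeta_n^{xe}\bigr)_{x\in A_i,\ e\in\Lambda_j},
    \qquad i,j\in\Z_r .
\]
Empty levels are allowed, with the convention that empty sums are zero.
The next lemma is a matrix form of the levelwise cube rule
\cite{KMSV22,Somlai}. These identities are also the starting point of
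Tan and Zhang \cite[Section~2]{TanZhang}.

\begin{lem}\label{lem:levels}
Let $m=|A|$.
\begin{enumerate}
\item We have $\sum_iK_{ij}^*K_{ij}=mI$ for every $j$, and
$\sum_jK_{ij}K_{ij}^*=mI$ for every $i$.
\item If $j\ne j'$, then $K_{ij}^*K_{ij'}$ does not depend on $i$. If
$i\ne i'$, then $K_{ij}K_{i'j}^*$ does not depend on $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $H$ of the pair has blocks $\zeta_r^{ij}K_{ij}$, so the
$(j,j')$ block of $H^*H=mI$ is
\[
    \sum_{i\in\Z_r}\zeta_r^{\,i(j'-j)}K_{ij}^*K_{ij'} .
\]
For $j=j'$ this gives the first identity in (1). For $j\ne j'$ the sum
is zero, and the entries of $K_{ij}^*K_{ij'}$ lie in $\Q(\zeta_n)$. As
$r\nmid n$, the minimal polynomial of $\zeta_r$ over this field is
$1+X+\dots+X^{r-1}$. Therefore the $r$ coefficient matrices are equal.
The remaining assertions follow in the same way from $HH^*=mI$.
\end{proof}

\subsection{Independence in other characteristics}

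Let $n=p^aq^b$, and let $\F$ be a field containing an element $\omega$
of multiplicative order $n$. Note that the characteristic of $\F$ does
not divide $n$. Given $E\subseteq\Z_n$ and coefficients $c_e\in\F$ for
$e\in E$, we write
\[
    f_Y(t)=\sum_{e\in Y}c_e\,\omega^{et},
    \qquad Y\subseteq E,\quad t\in\Z_n .
\]
For a prime $\ell\mid n$, an \emph{$\ell$-class} of $E$ is a nonempty
intersection of $E$ with a residue class modulo $\ell$. The transform
$\widehat\nu$ is always taken over $\C$, whereas $f_Y$ takes values in
$\F$. We will use two simple operations.

\smallskip
\noindent\textbf{Splitting.}
Suppose that $\nu$ is $\ell$-fibered and that $f_E$ vanishes on
$\supp\nu$. Then $f_Y$ vanishes on $\supp\nu$ for every $\ell$-class $Y$
of $E$. Indeed, for $y\in Y$,
\[
    \ell f_Y(t)=\sum_{k=0}^{\ell-1}\omega^{-ykn/\ell}f_E(t+kn/\ell).
\]
The right-hand side is zero for $t\in\supp\nu$, and $\ell\neq0$ in $\F$.

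\smallskip
\noindent\textbf{Descent.}
Suppose that $E$ is a single $\ell$-class. Write $E=e_0+\ell E'$ with
$E'\subseteq\Z_{n/\ell}$, and let $\nu'$ be the projection of $\nu$ to
$\Z_{n/\ell}$. Define the functions $f'$ using the same coefficients and
the root $\omega^\ell$. Then
\[
    \widehat\nu(\ell\delta)=\widehat{\nu'}(\delta),
    \qquad
    f_{e_0+\ell Y'}(t)=\omega^{e_0t}f'_{Y'}(t\bmod n/\ell)
    \quad(Y'\subseteq E').
\]
Since $\nu\ge0$, the support of $\nu'$ is the projection of the support
of $\nu$. Thus the orthogonality relations, and the vanishing of the
functions $f_Y$ on the support, are the same for $(E,\nu)$ as for
$(E',\nu')$. If $\ell=p$ and $q\mid n$, then the $q$-classes of $E$
correspond to those of $E'$.

\smallskip
The following lemma extends splitting to multisets which need not be
fibered.

\begin{lem}[Separation of classes]\label{lem:separation}
Let $n=p^aq^b$ with $b\ge1$, let $\nu$ be a multiset in $\Z_n$, and
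suppose that
\begin{equation}\label{eq:cross}
    \widehat\nu(e-e')=0
    \qquad\text{for all }e,e'\in E\text{ with }e\not\equiv e'\pmod q .
\end{equation}
If $f_E$ vanishes on $\supp\nu$, then so does $f_Z$ for every $q$-class
$Z$ of $E$.
\end{lem}

\begin{proof}
We use induction on $a$. We may assume that $E$ has at least two
$q$-classes. If $a=0$, then \eqref{eq:cross} gives $\Phi_n\mid m_\nu$.
Hence $\nu$ is $q$-fibered, and splitting proves the claim. Now let
$a\ge1$.

\medskip
\noindent\textbf{Case 1: $E$ is a single $p$-class.}
Descent with $\ell=p$ reduces the claim to the modulus $p^{a-1}q^b$,
where it holds by induction. This proves Case~1 for every multiset in
$\Z_n$ satisfying the hypotheses.

\medskip
\noindent\textbf{Case 2: $E$ has at least two $p$-classes.}
Some two elements of $E$ differ both modulo $p$ and modulo $q$. To see
this, take $e\not\equiv e'\pmod p$. If they are congruent modulo $q$,
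then an element of another $q$-class differs modulo $p$ from at least
one of them. The difference of such a pair has order $n$, so
$\Phi_n\mid m_\nu$ by \eqref{eq:cross}. Write $\nu=\nu_p+\nu_q$ as in
Proposition~\ref{prop:cube}. Both terms are nonnegative, so
\[
    \supp\nu=\supp\nu_p\cup\supp\nu_q .
\]
Let $Z$ be a $q$-class of $E$. By splitting, $f_Z$ vanishes on
$\supp\nu_q$.

It remains to treat $\supp\nu_p$. Let $Y$ be a $p$-class of $E$. By
splitting, $f_Y$ vanishes on $\supp\nu_p$. If $e,e'\in Y$ differ modulo
$q$, then
\[
    \widehat{\nu_p}(e-e')
      =\widehat\nu(e-e')-\widehat{\nu_q}(e-e')=0
\]
by \eqref{eq:cross} and \eqref{eq:fibered}. Therefore Case~1 applies to
the set $Y$ and the multiset $\nu_p$. It shows that $f_{Y\cap Z}$
vanishes on $\supp\nu_p$. Summing over the $p$-classes $Y$, we find that
$f_Z$ vanishes there as well.
\end{proof}

\begin{thm}[Independence]\label{thm:independence}
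Let $n=p^aq^b$, and let $E\subseteq\Z_n$ be orthogonal on a nonzero
multiset $\nu$. Let $\F$ be any field containing an element $\omega$ of
multiplicative order $n$. Then the functions
\[
    t\longmapsto\omega^{et},\qquad e\in E,
\]
restricted to $\supp\nu$, are linearly independent over $\F$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=1$ the claim is clear, since $|E|\le1$
and $\supp\nu\neq\emptyset$. Let $n>1$. After exchanging the names of
the primes if necessary, we have $q\mid n$. Suppose that $f_E$ vanishes
on $\supp\nu$, and let $Z$ be a $q$-class of $E$. By
Lemma~\ref{lem:separation}, $f_Z$ vanishes on $\supp\nu$. Descent with
$\ell=q$ turns $Z$ into a set which is orthogonal on a nonzero multiset
in $\Z_{n/q}$. By induction, $c_e=0$ for every $e\in Z$.
\end{proof}

\begin{rmk}
If the characteristic of $\F$ does not divide $\sum_t\nu(t)$, the
theorem follows at once by reducing the Gram matrix. We need it in the
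opposite case, where the Gram matrix reduces to zero. In that case it
fails for general abelian groups: a real Hadamard matrix of order $12$
is a character matrix in an elementary abelian $2$-group, and it is
singular modulo $3$.
\end{rmk}

\subsection{Standard complements}

Let $n=p^aq^b$. For $F\subseteq\Z_n$, let $\mathcal S_F$ be the set of
prime powers $s>1$ with $s\mid n$ and $\Phi_s\mid m_F$. We write $v_p$
for the $p$-adic valuation. We quote two results.

\begin{thm}[Coven--Meyerowitz \cite{CM}, \L aba \cite{Laba}]
\label{thm:CM}
Let $n=p^aq^b$ and $F\oplus C=\Z_n$. Then $\mathcal S_F$ and
$\mathcal S_C$ partition the prime powers $s>1$ dividing $n$. The set
$\mathcal S_F$ contains exactly $v_p(|F|)$ powers of $p$ and $v_q(|F|)$
powers of $q$. Moreover, $F$ has a tiling complement and a spectrum in
$\Z_n$ which depend only on $n$ and $\mathcal S_F$.
\end{thm}

\begin{thm}[Song--Wang {\cite[Theorem~1]{SongWang}},
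Fan--Kiss {\cite[Corollary~1.4]{FanKiss}}]\label{thm:twoprimes}
For all distinct primes $p,q$ and all $a,b\ge0$, every spectral subset
of $\Z_{p^aq^b}$ is a tile.
\end{thm}

The next statement can be read off from \cite[Lemma~3.1]{FanKiss}. We
include a short deduction from the two theorems above.

\begin{lem}\label{lem:complement}
Let $n=p^aq^b$. Subsets of $\Z_n$ with a common spectrum have a common
tiling complement.
\end{lem}

\begin{proof}
Let $F$ and $F'$ have the spectrum $E$. Both are tiles, so by
Theorem~\ref{thm:CM} it suffices to show that
$\mathcal S_F=\mathcal S_{F'}$. By symmetry we need only compare the
powers of $p$. Each of the two sets contains exactly $k=v_p(|E|)$ of
them. Put $F_0=F$ and $F_1=\dots=F_{p-1}=F'$, and define
$B\subseteq\Z_{pn}$ by
\[
    m_B(X)=\sum_{j=0}^{p-1}X^jm_{F_j}(X^p).
\]
Then $\{e+nu:e\in E,\ 0\le u<p\}$ is a spectrum of $B$. Indeed, when
$m_B$ is evaluated at $\zeta_{pn}^{\,e-e'+n(u-u')}$, every term vanishes
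if $e\ne e'$, and the sum is $|E|\sum_j\zeta_p^{\,j(u-u')}=0$ if $e=e'$
and $u\ne u'$.

By Theorem~\ref{thm:twoprimes}, $B$ tiles $\Z_{pn}$, so $\mathcal S_B$
contains $k+1$ powers of $p$. At least $k$ of them have the form
$p^{i+1}$ with $1\le i\le a$. For each of these,
$\Phi_{p^{i+1}}(X)=\Phi_{p^i}(X^p)$ divides $m_B$. Sorting the exponents
modulo $p$, we see that $\Phi_{p^i}$ divides every $m_{F_j}$. Hence
$\mathcal S_F$ and $\mathcal S_{F'}$ contain the same $k$ powers of $p$.
\end{proof}

\section{Inductive step}
\label{sec:induction}

Let $n$ be a positive integer, let $r$ be an odd prime not dividing $n$,
and let $(A,\Lambda)$ be a spectral pair in $\Z_n\times\Z_r$ with
$|A|=m$. We keep the notation $K_{ij}$ of Lemma~\ref{lem:levels}.

Call a nonzero vector $w\in\C^{\Lambda_j}$ \emph{localized} if there is
an index $i$ such that
\begin{equation}\label{eq:loc1}
    K_{i'j}w=0\qquad\text{for all }i'\ne i .
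\end{equation}
In other words, the combination of characters with coefficients $w$
vanishes on $A$ outside the $i$th level. For such a vector, put
$v=K_{ij}w\in\C^{A_i}$. Then
\begin{equation}\label{eq:loc2}
    K_{ij}^*v=mw,
    \qquad
    K_{ij'}^*v=0\quad\text{for all }j'\ne j .
\end{equation}
The first equation follows from Lemma~\ref{lem:levels}(1). For the
second, choose $i'\ne i$; then Lemma~\ref{lem:levels}(2) gives
$K_{ij'}^*K_{ij}w=K_{i'j'}^*K_{i'j}w=0$.

We first show that localized vectors are the only obstruction to the
spectrality of the levels. Part (2) below is the elimination theorem of
Tan and Zhang \cite{TanZhang}, which the same computation recovers.

\begin{prp}\label{prop:dichotomy}
In the above setting the following hold.
\begin{enumerate}
\item If there is no localized vector, then $(A_i,\Lambda_j)$ is a
spectral pair in $\Z_n$, of cardinality $m/r$, for all $i,j\in\Z_r$.
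\item If $r\nmid m$, then $A$ and $\Lambda$ project injectively onto a
spectral pair in $\Z_n$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix $j$ with $\Lambda_j\ne\emptyset$, and fix $j'\ne j$. Put
\[
    T_i=K_{ij}^*K_{ij},\qquad B=K_{ij}^*K_{ij'} .
\]
By Lemma~\ref{lem:levels}, $\sum_iT_i=mI$ and $B$ does not depend on
$i$. For $i\ne i'$ the same lemma gives
\[
    T_iT_{i'}
      =K_{ij}^*\bigl(K_{ij}K_{i'j}^*\bigr)K_{i'j}
      =K_{ij}^*\bigl(K_{ij'}K_{i'j'}^*\bigr)K_{i'j}
      =BB^* .
\]
In particular the Hermitian matrices $T_i$ commute, so $\C^{\Lambda_j}$
has a basis of common eigenvectors. Let $w$ be a common eigenvector,
with $T_iw=t_iw$. Then $BB^*w=sw$ for some $s$, and
\begin{equation}\label{eq:eigenvalues}
    \sum_it_i=m,\qquad t_it_{i'}=s\quad\text{for all }i\ne i' .
\end{equation}
If $s=0$, then only one $t_i$ is nonzero. Since
$\|K_{i'j}w\|^2=t_{i'}\|w\|^2$, the vector $w$ is localized. If $s\ne0$,
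then any two of the $t_i$ can be compared with a third, because $r\ge3$.
Hence they are all equal to $m/r$.

(1) Here the second alternative always holds, so
$K_{ij}^*K_{ij}=(m/r)I$ for every $i$ and every nonempty $\Lambda_j$.
The diagonal entries give $|A_i|=m/r$, and the rank gives
$|\Lambda_j|\le m/r$. As $\sum_j|\Lambda_j|=m$, every $\Lambda_j$ has
exactly $m/r$ elements. This proves (1).

(2) The $t_i$ are algebraic integers, and $m/r$ is not. Hence $s=0$ for
every common eigenvector, and $B=0$. This holds for all $j\ne j'$, so
the $m\times m$ block matrix $K=(K_{ij})$ satisfies $K^*K=mI$. It
therefore has no repeated rows or columns, and it is the matrix of a
spectral pair in $\Z_n$.
\end{proof}

The next proposition is the main step of the proof.

\begin{prp}[Absence of localized vectors]\label{prop:nolocalized}
There is no localized vector in either of the following cases:
\begin{enumerate}
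\item $m>n$;
\item $n=p^aq^b$ and $r\mid m$.
\end{enumerate}
\end{prp}

\begin{proof}
Suppose that $w\in\C^{\Lambda_j}$ is localized, and let $i$ be as in
\eqref{eq:loc1}.

(1) By \eqref{eq:loc2}, $\|K_{ij}w\|^2=m\|w\|^2$. But $K_{ij}$ is a
submatrix of the Fourier matrix of order $n$, whose operator norm is
$\sqrt n$. Thus $m\le n$, a contradiction.

(2) Choose a prime ideal $\mathfrak r$ of $\Z[\zeta_n]$ containing $r$.
The localization $\mathcal O$ of $\Z[\zeta_n]$ at $\mathfrak r$ is a
discrete valuation ring. Let $\F$ be its residue field, and denote
reduction by a tilde. Since $r\nmid n$, the polynomial $X^n-1$ has no
repeated roots in $\F$, so $\omega=\tilde\zeta_n$ has order $n$.

The system \eqref{eq:loc1} is linear over $\Q(\zeta_n)$, so we may
choose $w$ with entries in this field. After dividing by an entry of
least valuation, we have
\[
    w\in\mathcal O^{\Lambda_j},\qquad\tilde w\ne0 .
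\]
The entries of $v=K_{ij}w$ also lie in $\mathcal O$. Let
\[
    \mu=\sum_{i'\in\Z_r}\mathbf 1_{A_{i'}},
    \qquad
    \nu=\sum_{j'\in\Z_r}\mathbf 1_{\Lambda_{j'}}
\]
be the projections of $A$ and $\Lambda$ to $\Z_n$, as multisets.
Lemma~\ref{lem:levels}(1) says that $\Lambda_j$ is orthogonal on $\mu$
and that $A_i$ is orthogonal on $\nu$.

Since $r\mid m$, all the right-hand sides in \eqref{eq:loc2} reduce to
zero. Hence
\[
    \sum_{x\in A_i}\tilde v_x\,\omega^{-xe}=0
    \qquad\text{for every }e\in\supp\nu .
\]
Theorem~\ref{thm:independence}, applied to $A_i$, $\nu$ and
$\omega^{-1}$, gives $\tilde v=0$. Together with \eqref{eq:loc1}, this
shows that $K_{i'j}w$ reduces to zero for every $i'$, including $i'=i$.
That is,
\[
    \sum_{e\in\Lambda_j}\tilde w_e\,\omega^{xe}=0
    \qquad\text{for every }x\in\supp\mu .
\]
Theorem~\ref{thm:independence}, now applied to $\Lambda_j$, $\mu$ and
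$\omega$, gives $\tilde w=0$. This contradicts the choice of $w$.
\end{proof}

We are ready to prove the theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Part (1) of Theorem~\ref{thm:main} follows from
Propositions~\ref{prop:nolocalized}(2) and~\ref{prop:dichotomy}(1).
Part (2) is the case $R=r$ of Theorem~\ref{thm:general}, which we now
prove. Let $n=p^aq^b$, and note that the hypotheses on $R$ pass to its
divisors. We regard $\Z_R$ as the product of its subgroups of prime
order.

Let $(A,\Lambda)$ be a spectral pair in $G=\Z_n\times\Z_R$, with
$|A|=m$. We show that $A$ tiles $G$, by induction on $R$.

\medskip
\noindent\textbf{Case 1: $R\nmid m$.}
Choose a prime $r\mid R$ with $r\nmid m$, and write
$G=\Z_{nR/r}\times\Z_r$. By Proposition~\ref{prop:dichotomy}(2), $A$
projects injectively onto a spectral set $A'\subseteq\Z_{nR/r}$. By
induction, $A'\oplus C=\Z_{nR/r}$ for some $C$. Then
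$A\oplus(C\times\Z_r)=G$.

\medskip
\noindent\textbf{Case 2: $R\mid m$.}
For $y\in\Z_R$ put $A^y=\{x\in\Z_n:(x,y)\in A\}$, and define $\Lambda^y$
in the same way. We claim that $(A^y,\Lambda^z)$ is a spectral pair in
$\Z_n$ for all $y,z\in\Z_R$.

We prove the claim by induction on the number of prime factors of $R$.
It is trivial for $R=1$, and it is Theorem~\ref{thm:main}(1) when $R$ is
prime. Otherwise $R$ has a prime factor $r>n$, by hypothesis. Write
$G=\Z_{nR/r}\times\Z_r$. Since
\[
    m\ge R>nR/r,
\]
Proposition~\ref{prop:nolocalized}(1) shows that there is no localized
vector. By Proposition~\ref{prop:dichotomy}(1), every level of $A$ over
$\Z_r$ forms a spectral pair in $\Z_n\times\Z_{R/r}$ with every level of
$\Lambda$. These pairs have cardinality $m/r$, which is divisible by
$R/r$. Applying the induction hypothesis to each of them proves the
claim.

In particular, $\Lambda^0$ is a spectrum of every $A^y$. By
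Lemma~\ref{lem:complement}, there is a single set $C$ with
$A^y\oplus C=\Z_n$ for all $y$. Therefore
\[
    A\oplus(C\times\{0\})=G .
\]
This proves $\ST(G)$.

\medskip
For the converse we recall the classical argument. Tijdeman's dilation
theorem \cite{Tijdeman}, \cite[Lemma~3.1]{CM} says that if $A\oplus B=G$
and $\gcd(t,|A|)=1$, then multiplication by $t$ is injective on $A$ and
$tA\oplus B=G$. Given a tiling $A\oplus B=G$, put $R_1=\gcd(R,|A|)$ and
$R_2=R/R_1$, and write $G=\Z_n\times\Z_{R_1}\times\Z_{R_2}$. Then $|A|$
divides $nR_1$ and $|B|$ divides $nR_2$. Choose $t,t'$ with
\[
    t\equiv1\ (\mathrm{mod}\ nR_1),\quad R_2\mid t,
    \qquad
    t'\equiv1\ (\mathrm{mod}\ nR_2),\quad R_1\mid t' .
\]
Two applications of the dilation theorem give $tA\oplus t'B=G$. The
third coordinate vanishes on $tA$, and the second vanishes on $t'B$.
Hence all the sets
\[
    F_y=\{x\in\Z_n:(x,y,0)\in tA\},\qquad y\in\Z_{R_1},
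\]
tile $\Z_n$ with the complement $\{x:(x,0,0)\in t'B\}$. By
Theorem~\ref{thm:CM} they have a common spectrum $E$. It follows that
$E\times\Z_{R_1}\times\{0\}$ is a spectrum of $tA$. These characters do
not depend on the third coordinate, so they also form a spectrum of $A$.
\end{proof}

\begin{rmk}
In Theorem~\ref{thm:main}(1), the assumption that $n$ has at most two
prime factors enters only through Theorem~\ref{thm:independence}. The
same conclusion thus holds for any $n$ and any odd prime $r\nmid n$ such
that the independence property is valid for $\Z_n$ in characteristic
$r$.
\end{rmk}

\section{Extension of this work}
\label{sec:extension}

\textbf{The remaining orders with three prime factors:}

For $r=2$, the relations \eqref{eq:eigenvalues} say only that
$t_0+t_1=m$ and $t_0t_1=s$. They no longer force the eigenvalues into
$\{0,m/2,m\}$. Proposition~\ref{prop:nolocalized} remains true, with the
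same proof, but we cannot deduce from it that the levels are spectral.
The prime $2$ is exceptional in the elimination theorem of
\cite{TanZhang} as well. If $r^2$ divides the order of the group, the
identities of Lemma~\ref{lem:levels} have to be replaced by weaker ones,
and we have no analogue of Theorem~\ref{thm:main}(1).

\medskip
\textbf{Several small primes in the square-free part:}

It is natural to ask whether Theorem~\ref{thm:general} holds for every
square-free $R$. For odd $R$ this would follow from an independence
theorem for the groups $\Z_{nR/r}$. However,
Theorem~\ref{thm:independence} does not extend to all cyclic groups, as
the following example shows.

Let $p_1,\dots,p_5\ge11$ be distinct primes. Choose functions
$\varepsilon_k:\Z_{p_k}\to\{\pm1\}$ with mean $1/p_k$. On the group of
sign vectors $\sigma\in\{\pm1\}^5$ with product $1$, consider
\[
    \frac1{16}\Bigl(1+\sum_k\frac{\sigma_k}{p_k}
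        +\sum_{k<l}\frac{\sigma_k\sigma_l}{p_kp_l}\Bigr).
\]
This function is positive, and the sixteen monomials in it are the
sixteen characters of the group. It is therefore a probability
distribution under which the $\sigma_k$ are pairwise independent, with
means $1/p_k$. Given $\sigma$, choose $x_k$ independently and uniformly
from $\varepsilon_k^{-1}(\sigma_k)$. After clearing denominators, the
distribution of $(x_1,\dots,x_5)$ is a multiset $\nu$ in
$\Z_{p_1\cdots p_5}$ whose projection to any two coordinates is uniform.
Hence the union $E$ of the five subgroups of prime order is orthogonal
on $\nu$. Over an algebraically closed field of characteristic $2$, the
function $x\mapsto|\{k:\varepsilon_k(x_k)=-1\}|$ is a nonzero linear
combination of the characters in $E$, and it vanishes on $\supp\nu$.

Here $E$ is much smaller than $\nu$. In our application the orthogonal
set is a level of a complete spectrum, and a treatment of general $R$
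may have to use this additional information.

\begin{thebibliography}{99}

\bibitem{deBruijn}
N.~G. de Bruijn, \emph{On the factorization of cyclic groups},
Indag. Math. 15 (1953).

\bibitem{CM}
E.~M. Coven and A. Meyerowitz, \emph{Tiling the integers with translates
of one finite set}, J. Algebra 212 (1999).

\bibitem{DL}
D.~E. Dutkay and C.-K. Lai, \emph{Some reductions of the spectral set
conjecture to integers}, Math. Proc. Cambridge Philos. Soc. 156 (2014).

\bibitem{FKMS}
T. Fallon, G. Kiss, A. Mayeli and G. Somlai, preprint on spectral sets
in $\Z_{p^2q^2r}$ (2023), as cited in \cite{Somlai}.

\bibitem{FanKiss}
S. Fan and G. Kiss, \emph{Positive-definite weak tilings in cyclic
groups}, arXiv:2612.15147.

\bibitem{FMM}
B. Farkas, M. Matolcsi and P. M\'ora, \emph{On Fuglede's conjecture and
the existence of universal spectra}, J. Fourier Anal. Appl. 12 (2006).

\bibitem{FuSong}
X.-Y. Fu and Z.-J. Song, \emph{Rational spectra for finite Hadamard
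pairs and bounded spectral sets on the real line}, arXiv:2607.19858.

\bibitem{Fuglede}
B. Fuglede, \emph{Commuting self-adjoint partial differential operators
and a group theoretic problem}, J. Funct. Anal. 16 (1974).

\bibitem{KMSV20}
G. Kiss, R.~D. Malikiosis, G. Somlai and M. Vizer, \emph{On the discrete
Fuglede and Pompeiu problems}, Anal. PDE 13 (2020).

\bibitem{KMSV22}
G. Kiss, R.~D. Malikiosis, G. Somlai and M. Vizer, \emph{Fuglede's
conjecture holds for cyclic groups of order $pqrs$}, J. Fourier Anal.
Appl. 28 (2022).

\bibitem{KM}
M.~N. Kolountzakis and M. Matolcsi, \emph{Complex Hadamard matrices and
the spectral set conjecture}, Collect. Math., Vol. Extra (2006).

\bibitem{Laba}
I. \L aba, \emph{The spectral set conjecture and multiplicative
properties of roots of polynomials}, J. London Math. Soc. 65 (2002).

\bibitem{LamLeung}
T.~Y. Lam and K.~H. Leung, \emph{On vanishing sums of roots of unity},
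J. Algebra 224 (2000).

\bibitem{Malikiosis}
R.~D. Malikiosis, \emph{On the structure of spectral and tiling subsets
of cyclic groups}, Forum Math. Sigma 10 (2022).

\bibitem{MK}
R.~D. Malikiosis and M.~N. Kolountzakis, \emph{Fuglede's conjecture on
cyclic groups of order $p^nq$}, Discrete Anal. (2017).

\bibitem{Prajapati}
J. Prajapati, \emph{Coven--Meyerowitz T2 necessity through coprime
stripe collapse}, arXiv:2609.22280.

\bibitem{Shi}
R. Shi, \emph{Fuglede's conjecture holds on cyclic groups $\Z_{pqr}$},
Discrete Anal. (2019).

\bibitem{SomlaiP2QR}
G. Somlai, \emph{Spectral sets in $\Z_{p^2qr}$ tile}, Discrete Anal.
(2023).

\bibitem{Somlai}
G. Somlai, \emph{Fuglede's conjecture on cyclic groups of square-free
order: the case of rapidly growing prime factors}, arXiv:2607.26534.

\bibitem{SongWang}
Z.-J. Song and W.-J. Wang, \emph{Fuglede's conjecture holds on
$\Z_{p^aq^b}$}, arXiv:2611.38476.

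\bibitem{TanZhang}
H. Tan and Y. Zhang, \emph{Fuglede's conjecture for cyclic groups of
square-free order}, arXiv:2610.02218.

\bibitem{Tao}
T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions},
Math. Res. Lett. 11 (2004).

\bibitem{Tijdeman}
R. Tijdeman, \emph{Decomposition of the integers as a direct sum of two
subsets}, in: Number Theory (Paris, 1992--1993), Cambridge Univ. Press,
1995.

\bibitem{ZhangRing}
T. Zhang, \emph{A group ring approach to Fuglede's conjecture in cyclic
groups}, Combinatorica 44 (2024).

\bibitem{ZhangPlane}
T. Zhang, \emph{Both directions of Fuglede's conjecture fail in
dimension two}, arXiv:2607.15632.

\end{thebibliography}
\end{document}
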